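\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newcommand{\eps}{\varepsilon}

\title{A Short Convergence Proof for a Deterministic Algorithm for the Capacity of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short proof of the theorem of Wu, Han, Anantharam and Marcus that their modified gradient ascent method for the Markov capacity of a finite-state channel converges exponentially fast under strong concavity. Subtracting a constant from each approximating function makes the method monotone, and monotonicity prevents short steps from leaving the domain. The algorithm and its hypotheses are unchanged, and the resulting rate does not involve the distance to the boundary. The same argument proves the convergence of their second algorithm, which does not require concavity.
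\end{abstract}

\section{Introduction}

The capacity of a discrete memoryless channel is the maximum of an explicit function, and the Blahut--Arimoto algorithm~\cite{ar72,bl72} computes it. For a finite-state channel with a Markovian input, the function to be maximized is a mutual information rate, which in general is known only as a limit. The generalized Blahut--Arimoto algorithm~\cite{vo08} and the stochastic approximation method of~\cite{han15} estimate the quantities they need by simulation.

Wu, Han, Anantharam and Marcus~\cite{WHAM} gave a deterministic alternative. Their method is gradient ascent with backtracking, in which each iteration uses a better approximation of the target function than the one before. A trial step is accepted if it stays in the parameter domain and passes a relaxed Armijo test. Their main theorem \cite[Theorem~3.10]{WHAM} states that, for a strongly concave target with an interior maximum, the error decays exponentially in the number of trials. Most of its proof is spent on bounding the number of trials per iteration. Since the relaxed test allows the function values to decrease, the losses are accumulated along the run and the iterates are confined to a level set of the first approximation. The trials lost to the domain test are then bounded, separately from the others, through the distance from that set to the boundary.

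In this paper, we show that the domain test needs no separate estimate. We lower each approximation by the total loss that later iterations can incur. The lowered functions lie below the target, their values along the run never decrease, and the first of these values already exceeds the maximum of the target on the boundary. Hence \emph{no boundary point can pass the Armijo test}. On the other hand, by Taylor's formula, every short step that ends in the domain does pass it. So a short step never reaches the boundary, and therefore it is accepted. This replaces the confinement argument and the separate trial counts of~\cite{WHAM}. It also covers the iterations at which the gradient vanishes, which are left to a similar argument there.

The ingredients are classical. For a single exactly known function, the fact that short gradient steps stay in the initial level set underlies the textbook analysis of backtracking \cite[Section~9.3]{bv04}. Our final recursion follows that analysis, as does the one in~\cite{WHAM}. Absorbing summable errors into a monotone sequence is a standard device, familiar from Robbins and Siegmund~\cite{rs71}. For unconstrained problems, geometrically decaying gradient errors are treated in~\cite{fs12}, and relaxed Armijo tests in~\cite{bbn19,bcs21}. Sato~\cite{sa26} analyzes a line search with a domain test for exactly known functions that are only locally smooth; his step size bound, like that of~\cite{WHAM}, uses the distance from a level set to the boundary. Our contribution is the observation that, after the shift, the exact argument applies to the algorithms of~\cite{WHAM} and makes this distance unnecessary.

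The paper is organized as follows. Section~\ref{model} recalls the setting. Section~\ref{first} presents the first algorithm of~\cite{WHAM}, proves the main theorem in Section~\ref{convergence}, and applies it to channels in Section~\ref{applications}. Section~\ref{second} treats the second algorithm. The convergence proofs use no result of~\cite{WHAM}.

\section{The Channel and the Optimization Problem} \label{model}

Consider a channel with input $X$, state $S$ and output $Y$ over finite alphabets, where $(X,S)$ is a stationary Markov chain. As in~\cite{WHAM}, assume the following.
\begin{enumerate}
\item[(2.$a$)] $X$ is a Markov chain whose transition matrix is primitive, vanishes on a fixed set of entries, and is bounded below by a fixed positive constant on the others.
\item[(2.$b$)] $p(x_n,s_n|x_{n-1},s_{n-1})=p(x_n|x_{n-1})\,p(s_n|x_n,s_{n-1})$, and the last factor is always positive.
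\item[(2.$c$)] The channel is stationary, with $p(y_n|y_1^{n-1},x_1^n,s_1^{n-1})=p(y_n|x_n,s_{n-1})>0$.
\end{enumerate}
If the transition matrix of $X$ depends analytically on a parameter $\theta\in\Theta$, the Markov capacity is the maximum of $I(X(\theta);Y(\theta))$ over $\Theta$. Inputs of any fixed higher order reduce to this case by reblocking.

The algorithms address the more general problem of maximizing $f=\lim_k f_k$ over $\Theta$, under the following standing assumptions of~\cite{WHAM}. The set $\Theta\subseteq\mathbb{R}^d$ is compact and convex, with nonempty interior $\Theta^\circ$ and boundary $\partial\Theta$. The functions $f,f_0,f_1,\dots$ are continuous on $\Theta$ and twice continuously differentiable in $\Theta^\circ$. There are $M,N>0$ and $0<\rho<1$ such that on $\Theta^\circ$, for $\ell=0,1,2$ and $k\geq1$,
\begin{equation} \label{approx}
\|f_k^{(\ell)}-f_{k-1}^{(\ell)}\|\leq N\rho^k,\qquad \|f_k^{(\ell)}-f^{(\ell)}\|\leq N\rho^k,\qquad \|f_{k-1}^{(\ell)}\|\leq M.
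\end{equation}
Here $^{(\ell)}$ denotes the $\ell$-th derivative and $\|\cdot\|$ the Euclidean or Frobenius norm. (Given the first bound, a suitable $M$ exists as soon as $f_0$ and its first two derivatives are bounded.) In the limit, $\|f^{(\ell)}\|\leq M$. For $\ell=0$, all these bounds extend to $\Theta$ by continuity.

For $x\in\Theta^\circ$ and $y\in\Theta$, the segment $[x,y)$ lies in $\Theta^\circ$, so Taylor's formula gives
\begin{equation} \label{taylor}
f_k(y)\geq f_k(x)+\nabla f_k(x)^T(y-x)-\frac M2\|y-x\|^2 .
\end{equation}
We write
$$
f^*\triangleq\max_{\Theta}f,\qquad \delta\triangleq f^*-\max_{\partial\Theta}f .
$$
Both algorithms start from some index $k_0\geq0$, and we set
$$
g_k\triangleq f_{k_0+k},\qquad \eps_k\triangleq\rho^{k_0+k},\qquad R_k\triangleq\sum_{j>k}\eps_j=\frac{\eps_{k+1}}{1-\rho}.
$$
Summing the first bound in (\ref{approx}) gives, for all $k\geq0$,
\begin{equation} \label{tail}
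|f-g_k|\leq NR_k\ \mbox{ on }\Theta,\qquad \|\nabla f-\nabla g_k\|\leq NR_k\ \mbox{ on }\Theta^\circ .
\end{equation}

\section{The First Algorithm: the Strongly Concave Case} \label{first}

In this section, as in \cite[Section~3]{WHAM}, we assume that for some $m>0$,
\begin{equation} \label{concave}
\nabla^2f\preceq-m\mathbb{I}_d\mbox{ on }\Theta^\circ,\quad\mbox{and the unique maximizer $\theta^*$ of $f$ lies in }\Theta^\circ .
\end{equation}
In particular, $\delta>0$ and $m\leq M$. The algorithm is initialized through the conditions of \cite[Lemma~3.1]{WHAM}. We recall them, and check for completeness that they can be met.

\begin{lem} \label{initial}
There exist $k_0\geq0$ and $y_0\in\mathbb{R}$ such that:
\begin{enumerate}
\item[(a)] $((N+M)M+2N)R_0\leq\delta/8$ and $N\rho^{k_0}\leq\delta/8$.
\item[(b)] Each $f_k$, $k\geq k_0$, is strongly concave with maximizer $\theta_k^*\in\Theta^\circ$, and
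$$
\sup_{k\geq k_0}\|\theta_k^*-\theta^*\|+\frac{\sqrt d\,\rho^{k_0}}{1-\rho}<\operatorname{dist}(\theta^*,\partial\Theta).
$$
\item[(c)] For each $k\geq k_0$, the set $\{f_k\geq y_0\}$ is nonempty, and the compact set $\{f_k\geq y_0-\delta/8\}$ does not meet $\partial\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $y_0=f^*-\delta/2$. For large $k$, (\ref{approx}) shows that $f_k$ is strongly concave, that $f_k(\theta^*)>y_0$, and that $f_k<y_0-\delta/8$ on $\partial\Theta$. Moreover, $\frac m2\|\theta_k^*-\theta^*\|^2\leq f^*-f(\theta_k^*)\leq2N\rho^k$. So every large $k_0$ will do.
\end{proof}

\begin{algorithm} \label{algo1} (\cite[Algorithms~3.3 and~3.8]{WHAM})

\textbf{Step $0$.} Fix any $k_0,y_0$ satisfying Lemma~\ref{initial}, any $\alpha\in(0,1/2)$ and $\beta\in(0,1)$, and any $\theta_0\in\Theta^\circ$ with $g_0(\theta_0)\geq y_0$ and $\nabla g_0(\theta_0)\neq0$. Let $k=0$.

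\textbf{Step $1$.} Replace $k$ by $k+1$. Let $t=1$, $x=\theta_{k-1}$ and $p=\nabla g_{k-1}(x)$. Let $v=p$ if $p\neq0$, and $v=\nabla g_{k-1}(x+\eps_k\mathbf{1})$ if $p=0$, where $\mathbf{1}=(1,\dots,1)^T$.

\textbf{Step $2$.} Let $\tau=x+tv$. If $\tau\in\Theta$ and
\begin{equation} \label{armijo}
g_k(\tau)\geq g_k(x)+\alpha t\|p\|^2-(N+M)Mt\eps_k,
\end{equation}
accept $\theta_k=\tau$ and return to Step $1$. Otherwise, replace $t$ by $\beta t$ and repeat Step $2$.
\end{algorithm}

\begin{rem}
If $p=0$, then $x=\theta^*_{k_0+k-1}$, so $x+\eps_k\mathbf{1}\in\Theta^\circ$ by condition (b) and $v$ is well defined. This is our only use of (b). Algorithm~3.8 of~\cite{WHAM} tests $\tau\in\Theta^\circ$ instead of $\tau\in\Theta$. The two versions coincide, since we will see that no point of $\partial\Theta$ satisfies (\ref{armijo}).
\end{rem}

\subsection{Proof of Convergence} \label{convergence}

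Call each execution of Step 2 a \emph{trial}. If exactly $k$ of the first $n$ trials are accepted, write $\hat\theta_n=\theta_k$ and $\hat g_n=g_k$. Define
$$
\sigma\triangleq\alpha\min\Big\{1,\frac\beta M\Big\},\quad
\lambda\triangleq\max\{\rho,1-2m\sigma\},\quad
A\triangleq1+\max\Big\{0,\Big\lceil\frac{\log(M\sqrt d)}{\log(1/\beta)}\Big\rceil\Big\}.
$$
Note that $0<\lambda<1$, $2\sigma<1$ and $2m\sigma\leq2\alpha\beta<1$. The following theorem contains Theorems~3.10 and~3.11 of~\cite{WHAM}.

\begin{thm} \label{main}
Under (\ref{concave}), each iteration of Algorithm~\ref{algo1} takes at most $A$ trials, and
\begin{equation} \label{rate}
|g_k(\theta_k)-f(\theta^*)|\leq\delta(k+1)\lambda^{k-1},\qquad k\geq0.
\end{equation}
Consequently, there exist $\tilde M,\hat M>0$ and $\tilde\xi,\hat\xi\in(0,1)$ such that for all $k,n\geq0$,
$$
|g_k(\theta_k)-f(\theta^*)|\leq\tilde M\tilde\xi^k,\qquad |\hat g_n(\hat\theta_n)-f(\theta^*)|\leq\hat M\hat\xi^n,
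$$
where $\tilde M$ and $\tilde\xi$ depend only on $m,M,\rho$ and the parameters $\alpha,\beta$.
\end{thm}

\begin{proof}
Let
$$
r_k\triangleq((N+M)M+N)R_k,\qquad h_k\triangleq g_k-r_k,\qquad a_k\triangleq h_k(\theta_k).
$$
By (\ref{approx}) and (\ref{tail}), we have on $\Theta$
\begin{equation} \label{lower}
h_k-h_{k-1}\geq(N+M)M\eps_k,\qquad f-2r_k\leq h_k\leq f .
\end{equation}
The first of these bounds pays for the slack in (\ref{armijo}). Thus, for $0\leq t\leq1$ and $\tau\in\Theta$, the test (\ref{armijo}) implies
\begin{equation} \label{monotone}
f(\tau)\geq h_k(\tau)\geq a_{k-1}+\alpha t\|p\|^2 .
\end{equation}
Also, by (\ref{tail}) and conditions (c) and (a),
\begin{equation} \label{start}
\max_{\partial\Theta}f<y_0-\frac\delta8+NR_0\leq y_0-r_0\leq a_0 .
\end{equation}

\textbf{Step 1: Short steps are accepted.} Suppose inductively that $x=\theta_{k-1}\in\Theta^\circ$ and $a_{k-1}\geq a_0$. By (\ref{monotone}) and (\ref{start}), no point $\tau\in\partial\Theta$ satisfies (\ref{armijo}) with $0\leq t\leq1$.

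Let $s=1/M$ if $p\neq0$, and $s=1/(M\sqrt d)$ if $p=0$. Suppose that $0\leq t\leq s$ and $\tau=x+tv\in\Theta$. Since $\|\nabla g_k(x)-p\|\leq N\eps_k$ and $\|v\|\leq M$, (\ref{taylor}) gives
$$
g_k(\tau)-g_k(x)\geq t\Big(p^Tv-\frac{Mt}2\|v\|^2\Big)-NMt\eps_k .
$$
If $p\neq0$, then $v=p$ and the bracket is at least $\|p\|^2/2$. If $p=0$, then $\|v\|=\|v-p\|\leq M\sqrt d\,\eps_k$, so $\|v\|^2\leq M^2\sqrt d\,\eps_k$ and the bracket is at least $-M^2\eps_k/2$. In both cases, (\ref{armijo}) holds.

It follows that the segment $\{x+tv:0\leq t\leq\min\{1,s\}\}$ does not meet $\partial\Theta$. As it starts in $\Theta^\circ$, it lies in $\Theta^\circ$, and so every trial with $t\leq s$ is accepted. The iteration therefore ends within $A$ trials, with $t\geq\min\{1,\beta s\}$. Now (\ref{monotone}) gives, trivially so if $p=0$,
\begin{equation} \label{gain}
a_k\geq a_{k-1}+\sigma\|\nabla g_{k-1}(\theta_{k-1})\|^2 .
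\end{equation}
In particular, $a_k\geq a_0$. Since $\theta_k$ passed (\ref{armijo}), it lies in $\Theta^\circ$, which completes the induction.

\textbf{Step 2: The gap decays exponentially.} Let $e_k\triangleq f^*-a_k\geq0$. By strong concavity,
$$
f^*-f(\theta_k)\leq\nabla f(\theta_k)^T(\theta^*-\theta_k)-\frac m2\|\theta^*-\theta_k\|^2\leq\frac{\|\nabla f(\theta_k)\|^2}{2m}.
$$
The gradients of $f$ and $g_k$ have norm at most $M$ and differ by at most $NR_k$, so their squared norms differ by at most $2MNR_k\leq2r_k$. With (\ref{lower}), this gives $2m(e_k-2r_k)\leq\|\nabla g_k(\theta_k)\|^2+2r_k$, and then (\ref{gain}) yields
$$
e_{k+1}\leq(1-2m\sigma)e_k+(4m\sigma+2\sigma)r_k\leq\lambda e_k+3r_k .
$$
We have $e_0<\delta$ by (\ref{start}), and $3r_k=3r_0\rho^k\leq\delta\lambda^k$ by (a). By induction, $e_k\leq\delta(k+1)\lambda^{k-1}$. Since $g_k(\theta_k)-f^*=r_k-e_k$ is a difference of two numbers in $[0,\delta(k+1)\lambda^{k-1}]$, (\ref{rate}) follows.

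Finally, $\delta\leq2M$, so we may take $\tilde\xi=(1+\lambda)/2$ and $\tilde M=2M\sup_k(k+1)\lambda^{k-1}\tilde\xi^{-k}$. At least $\lfloor n/A\rfloor$ of the first $n$ trials are accepted, so we may take $\hat\xi=\tilde\xi^{1/A}$ and $\hat M=\tilde M/\tilde\xi$.
\end{proof}

\begin{rem}
The factor $1-2m\sigma$ is the one obtained for exact gradient ascent in \cite[Section~9.3.1]{bv04}. The corresponding factor in the proof in~\cite{WHAM} is $1-2m\alpha\min\{1,\beta/M,\beta D/M\}$, where $D$ is the distance from $\{g_0\geq y_0-\delta/8\}$ to $\partial\Theta$. For the constants reported for the erasure channel in \cite[Section~3.2.1]{WHAM}, namely $m=1.88$, $M=5.81$, $\alpha=0.4$, $\beta=0.9$ and $\Theta=[0.2,0.6]$, we have $D\leq0.2$. That expression then exceeds $0.95$, whereas $1-2m\sigma<0.768$.
\end{rem}

\subsection{Application to Finite-State Channels} \label{applications}

For a channel as in Section~\ref{model}, take $f(\theta)=I(X(\theta);Y(\theta))$ and
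$$
f_k(\theta)=H(X_2|X_1)+H(Y_{k+1}|Y_1^k)-H(X_{k+1},Y_{k+1}|X_1^k,Y_1^k).
$$
Under (2.$a$)--(2.$c$) and an analytic parameterization, these functions satisfy (\ref{approx}) for some $M,N,\rho$. This is the estimate on hidden Markov chains that \cite[Section~3.2]{WHAM} takes from~\cite{han13}; see also~\cite{hm06}. We quote it in the same way, and only for the next theorem, which is \cite[Theorem~3.12]{WHAM}. The channel and the initialization are fixed. Arithmetic operations, logarithms, evaluations of the parameterization and its gradient, and membership tests for $\Theta$ have unit cost.

\begin{thm} \label{channel}
If $I(X(\theta);Y(\theta))$ satisfies (\ref{concave}), then Algorithm~\ref{algo1} computes the Markov capacity with polynomial accuracy in polynomial time.
\end{thm}

\begin{proof}
Summing over input and output words evaluates $g_k$ and $\nabla g_k$ in time $O(c^k)$ for some $c>1$. Each iteration takes at most $A$ trials. Hence $k=\lceil\log l\rceil$ iterations take time $O(l^{\log c})$, and by Theorem~\ref{main} the error is then at most $\tilde Ml^{\log\tilde\xi}$.
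\end{proof}

If $f_k$ and $\nabla f_k$ can be evaluated in time polynomial in $k$, the same count gives exponential accuracy in polynomial time.

\section{The Second Algorithm: the General Case} \label{second}

We now drop concavity and assume only that $\delta>0$. Fix $0<b<1$ and let
$$
\kappa\triangleq\rho^{2k_0/3},\qquad \gamma_k\triangleq\frac{2N\eps_k^{1/3}}{1-b}.
$$

\begin{algorithm} \label{algo2} (\cite[Algorithm~4.2]{WHAM})

\textbf{Step $0$.} Fix $\alpha\in(0,1/2)$ and $\beta\in(0,1)$. Fix $k_0,y_0$ with $\rho^{1/3}+\kappa<1$, $2N\rho^{k_0}/(1-\rho)\leq\delta/8$, and $g_0<y_0-\delta/8$ on $\partial\Theta$. Fix $\theta_0\in\Theta^\circ$ with $g_0(\theta_0)\geq y_0$ and $\|\nabla g_0(\theta_0)\|\geq\gamma_0$. Let $k=0$.

\textbf{Step $1$.} Replace $k$ by $k+1$. Let $t=1$, $x=\theta_{k-1}$ and $p=\nabla g_{k-1}(x)$.

\textbf{Step $2$.} Let $\tau=x+tp$. If $\tau\in\Theta^\circ$, $\|\nabla g_k(\tau)\|\geq\gamma_k$ and
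\begin{equation} \label{armijo2}
g_k(\tau)\geq g_k(x)+\alpha t\|p\|^2,
\end{equation}
accept $\theta_k=\tau$ and return to Step $1$. Otherwise, replace $t$ by $\beta t$ and repeat Step $2$.
\end{algorithm}

\begin{rem}
Step 2 is printed in~\cite{WHAM} with $\rho^{k/3}$ in the threshold, while the initialization and the convergence proof there use $\rho^{(k_0+k)/3}$. We follow the latter. To see that Step 0 can be carried out, apply the mean value theorem on a segment from a maximizer of $f$ toward $\partial\Theta$, stopped when $f$ first equals $f^*-\delta/4$. This gives $\theta_0\in\Theta^\circ$ with $f(\theta_0)\geq f^*-\delta/4$ and $\nabla f(\theta_0)\neq0$. Then take $y_0=f^*-\delta/2$ and $k_0$ large.
\end{rem}

\subsection{Proof of Convergence}

The following is \cite[Theorem~4.5]{WHAM}, without the assumption that there are finitely many stationary points.

\begin{thm} \label{nonconcave}
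In Algorithm~\ref{algo2}, the number of trials per iteration is bounded, $g_k(\theta_k)$ converges, and $\|\nabla g_k(\theta_k)\|\to0$.
\end{thm}

\begin{proof}
The test (\ref{armijo2}) has no slack, so we now let $h_k\triangleq g_k-NR_k$ and $a_k\triangleq h_k(\theta_k)$. Then $h_{k-1}\leq h_k\leq f$, so (\ref{armijo2}) implies (\ref{monotone}). Since $2NR_0\leq\delta/8$, we again have $a_0>\max_{\partial\Theta}f$.

Suppose inductively that $x\in\Theta^\circ$, $a_{k-1}\geq a_0$ and $\|p\|\geq\gamma_{k-1}$. Then
$$
\|\nabla g_k(x)-p\|\leq N\eps_k\leq\kappa\gamma_{k-1}/2\leq\kappa\|p\|/2 .
$$
Let $s=\min\{1,(1-\rho^{1/3}-\kappa)/M\}$ and $0\leq t\leq s$. If $\tau=x+tp\in\Theta$, then by (\ref{taylor}),
$$
g_k(\tau)-g_k(x)\geq t\|p\|^2\Big(1-\frac{\kappa+Mt}2\Big)\geq\frac t2\|p\|^2 .
$$
So (\ref{armijo2}) holds, and (\ref{monotone}) excludes $\tau\in\partial\Theta$. As before, the whole segment $0\leq t\leq s$ lies in $\Theta^\circ$. Along it,
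$$
\|\nabla g_k(\tau)\|\geq(1-\kappa/2-Mt)\|p\|\geq\rho^{1/3}\gamma_{k-1}=\gamma_k .
$$
Thus every trial with $t\leq s$ is accepted, and
$$
a_k\geq a_{k-1}+\alpha\beta s\|\nabla g_{k-1}(\theta_{k-1})\|^2,
$$
which completes the induction. Since $a_k\leq f^*$, the sequence $a_k$ converges and $\sum_k\|\nabla g_k(\theta_k)\|^2<\infty$. Finally, $g_k(\theta_k)=a_k+NR_k$ and $R_k\to0$.
\end{proof}

\end{document}
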